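\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{k}}
\newcommand{\rlQ}{\mathsf{Q}}
\newcommand{\weyl}{\mathsf{W}}
\newcommand{\fqH}{R^{\Lambda_0}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Representation type of finite quiver Hecke algebras]
{A short proof of the Erdmann--Nakano type theorem
for finite quiver Hecke algebras of type $A^{(1)}_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ariki, Iijima and Park determined the representation type of the finite quiver Hecke
algebras $\fqH(\beta)$ of type $A^{(1)}_\ell$ for every value of the parameter.
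We give a short proof of their theorem, valid in any characteristic.
The commutation relation between induction and restriction shows directly that the type
depends only on the defect and grows with it, so no derived equivalence is needed.
Both minimal wild cases then follow from the leading terms $2+6q^2$ of a graded dimension,
and the tame case from a few identities among the generators.
\end{abstract}

\maketitle

\section*{Introduction}

Erdmann and Nakano \cite{EN02} showed that the representation type of a block of the Hecke
algebra of the symmetric group is decided by its weight and the quantum characteristic.
By \cite{BK09a}, these blocks are finite quiver Hecke algebras $\fqH(\beta)$ of type
$A^{(1)}_\ell$, taken at one value of a parameter $\lambda$.
Ariki, Iijima and Park \cite{AIP} proved that the same answer holds for every $\lambda$.
In terms of the defect $k$ of $\beta$, the algebra is simple for $k=0$, of finite type
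for $k=1$, tame for $(\ell,k)=(1,2)$, and wild in all other cases.
This is Theorem \ref{main} below.

The proof in \cite{AIP} follows the method of \cite{AP}. It reduces to $\beta=k\delta$ by the
derived equivalences of Chuang and Rouquier \cite{CR}, self-injectivity, and the invariance
of representation type under stable equivalence. It then uses a tableau formula for dimensions,
the biadjointness of induction and restriction, and a series of explicitly constructed
modules, from which radical series of projective modules are found.
We know of no other proof for arbitrary $\lambda$. The work on higher levels
\cite{Ar,ASW} refers to \cite{AIP} for level one and keeps the same reduction.

The proof given here needs none of these ingredients. Apart from the standard spanning set, the only
result on quiver Hecke algebras that we quote is the categorification theorem of Kang and
Kashiwara \cite{KK}, on which \cite{AIP} also rests. There are three simplifications.
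\begin{itemize}
\item[(i)] The identity functor is a summand of $E_i^aF_i^a$ whenever
$0\le a\le\langle h_i,\Lambda_0-\beta\rangle$. This one fact gives both the invariance of the
type under the Weyl group and its monotonicity in $k$.
\item[(ii)] Every graded algebra of graded dimension $2+6q^2+\cdots$ is wild. This settles
$\ell\ge2$, $k=2$ and $\ell=1$, $k=3$ together, with no reference to $\lambda$.
\item[(iii)] For $\ell=1$, the defining relations show at once that $\fqH(2\delta)$ is Morita
equivalent to a quotient of a string algebra. No module has to be constructed.
\end{itemize}

Several ideas come from earlier work. The case $a=1$ of (i) is used in \cite{AP,AIP} to propagate
wildness, following \cite[Prop.~2.3]{EN02}. Our point is that the general case, a
familiar $\mathfrak{sl}_2$ computation (cf.\ \cite{CR}), also takes care of the reflections.
We phrase it in terms of separable division \cite{Li,BE,Pe}.
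Reading a quiver off graded dimensions is a method of Ariki \cite{Ar}; the addition in (ii) is that
the degree zero part need not be semisimple. The idempotent that we use for $\ell\ge2$, $k=2$
is the one chosen in \cite{AIP}, and analogues of the words $\sigma_i$ below occur in \cite{Ar}.
The hypothesis of Lemma \ref{append} is a form of Scopes' condition \cite{Sc}, and the dimensions
that we derive from it are instances of the formula in \cite{BK09b}.
We do not treat the second topic of \cite{AIP}, the finer structure of the tame algebras.

\S1 collects facts on weights and on finite-dimensional algebras. In \S2 we prove the reduction and
compute the graded dimensions. In \S3 we deal with the remaining algebras and deduce the theorem.

\section{Preliminaries}

Throughout, $\bR$ is an algebraically closed field of arbitrary characteristic.

\subsection{Cartan datum and defect}
Let $\ell\ge1$ and $I=\{0,1,\dots,\ell\}$, and let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of type
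$A^{(1)}_\ell$. We write $\alpha_i$ and $h_i$ for the simple roots and coroots, $\rlQ$ for the root lattice,
$\rlQ^+$ for its positive cone, $\delta=\sum_i\alpha_i$ for the null root, and
$\weyl=\langle r_i\mid i\in I\rangle$ for the Weyl group. The invariant form satisfies
$(\alpha_i|\alpha_j)=a_{ij}$ and $(\Lambda_0|\alpha_i)=\delta_{i0}$. For $\beta\in\rlQ$, put
\[
n_i(\beta)=\langle h_i,\Lambda_0-\beta\rangle,\qquad
d(\beta)=(\Lambda_0|\beta)-\tfrac12(\beta|\beta).
\]
The integer $d(\beta)$ is the \emph{defect} of $\beta$. From the definition,
\begin{equation}\label{step}
d(\beta\pm\alpha_i)=d(\beta)\pm n_i(\beta)-1 .
\end{equation}
If a proper subset $J$ of the Dynkin diagram has $s$ connected components, then
\begin{equation}\label{arcs}
d\Bigl(m\delta+\sum_{j\in J}\alpha_j\Bigr)=
\begin{cases} m+1-s&\text{if }0\in J,\\ m-s&\text{if }0\notin J.\end{cases}
\end{equation}
By \cite[Lem.~12.6]{Kac}, $\Lambda_0-\beta$ is a weight of the basic module $V(\Lambda_0)$ if and only if
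$d(\beta)\ge0$, and the weights with $d(\beta)=k$ form the single orbit $\weyl\Lambda_0-k\delta$.

\subsection{Finite-dimensional algebras}
By Drozd's theorem \cite{Dr}, a nonzero finite-dimensional $\bR$-algebra has exactly one of the following
four \emph{types}, which we order as shown:
\[
\text{semisimple}\;<\;\text{finite but not semisimple}\;<\;\text{tame}\;<\;\text{wild}.
\]
We use these standard facts.
\begin{itemize}
\item[(A1)] If $A$ is of finite type (resp.\ not wild), then so are its quotients and the algebras $eAe$,
for idempotents $e$ \cite[I.4.7]{Erd}. If $AeA=A$, then $eAe$ is Morita equivalent to $A$.
\item[(A2)] Suppose that the quiver of $A$ has $m$ vertices and $r$ arrows. Then $A$ is of infinite type if
$r\ge2m$, and wild if $r>2m$. Indeed, the separated quiver has $2m$ vertices and $r$ arrows.
It is a union of Dynkin diagrams if $A$ is of finite type, and of Dynkin and extended Dynkin diagrams
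if $A$ is tame \cite[X.2]{ARS}, \cite{DF,Na}.
\item[(A3)] Brauer tree algebras are of finite type \cite{GR}.
\item[(A4)] String algebras are not wild \cite{BR}. These are the quotients of path algebras by admissible
ideals generated by paths, such that at most two arrows start and at most two arrows end at each vertex, and
each arrow has nonzero product with at most one arrow on each side.
\end{itemize}
One says that $A$ \emph{separably divides} $B$ if $A$ is a bimodule summand of $M\otimes_BN$, for some
finite-dimensional bimodules ${}_AM_B$ and ${}_BN_A$ that are projective on each side.
\begin{itemize}
\item[(A5)] If $A$ separably divides $B$, then the type of $A$ is at most the type of $B$.
For $B$ of finite or tame type this is \cite[Thm.~6]{Pe}; see also \cite[Prop.~2.3]{EN02}.
If $B$ is semisimple, then each $A$-module $L$ is a summand of the projective module
$M\otimes_B(N\otimes_AL)$, so $A$ is semisimple.
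\end{itemize}

For a graded vector space $V$, let $\dim_qV=\sum_j(\dim V_j)q^j$.

\begin{lemma}\label{criterion}
A finite-dimensional graded algebra $A$ with $\dim_qA\in2+6q^2+q^3\Z[q]$ is wild.
\end{lemma}
\begin{proof}
The algebra $A_0$ is $\bR\times\bR$ or $\bR[t]/(t^2)$. In the first case $\Rad A=A_{\ge2}$ and
$\Rad^2A\subseteq A_{\ge4}$, so the quiver of $A$ has two vertices and at least six arrows.

In the second case $A$ is local and $\Rad A=\bR t\oplus A_{\ge2}$. The components of $\Rad A/\Rad^2A$ in
degrees $0$ and $2$ are $\bR t$ and $A_2/(tA_2+A_2t)$. The latter is the top of $A_2$ as a module over the
four-dimensional local algebra $A_0\otimes A_0^{\rm op}$. Since $\dim A_2>4$, this module is not cyclic, and
its top has dimension at least two. So the quiver has one vertex and at least three loops.
In both cases (A2) applies.
\end{proof}

\section{Quiver Hecke algebras}

\subsection{Definition and categorification}
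Fix $\lambda\in\bR$. The polynomials $Q_{i,j}(u,v)=Q_{j,i}(v,u)$ are taken in the normal form of \cite{AIP}.
Thus $Q_{i,i}=0$, and $Q_{0,1}=u^2+\lambda uv+v^2$ if $\ell=1$. If $\ell\ge2$, then
\[
Q_{i,i+1}=u+v\;\;(0\le i<\ell),\qquad Q_{\ell,0}=u+\lambda v,\qquad Q_{i,j}=1\;\;(a_{ij}=0),
\]
and the definition of a quiver Hecke algebra requires $\lambda\ne0$.

For $\beta\in\rlQ^+$ of height $n$, let $I^\beta$ be the set of words $\nu=\nu_1\cdots\nu_n$ with
$\sum_r\alpha_{\nu_r}=\beta$. The \emph{finite quiver Hecke algebra} $R(\beta)=\fqH(\beta)$ \cite{KL,Ro}
is generated by orthogonal idempotents $e(\nu)$ $(\nu\in I^\beta)$ with sum $1$, elements $x_1,\dots,x_n$ that
commute with each other and with the $e(\nu)$, and elements $\psi_1,\dots,\psi_{n-1}$, subject to
\begin{gather*}
\psi_re(\nu)=e(s_r\nu)\psi_r,\qquad \psi_r\psi_t=\psi_t\psi_r\;\;(|r-t|>1),\\
\psi_r^2e(\nu)=Q_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})e(\nu),\qquad x_1^{\langle h_{\nu_1},\Lambda_0\rangle}e(\nu)=0,\\
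(\psi_rx_t-x_{s_r(t)}\psi_r)e(\nu)=\delta_{\nu_r,\nu_{r+1}}(\delta_{t,r+1}-\delta_{t,r})e(\nu),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\nu)=\delta_{\nu_r,\nu_{r+2}}
\frac{Q_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})-Q_{\nu_r,\nu_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}e(\nu).
\end{gather*}
Here $s_r$ is the transposition $(r,r+1)$. We put $R(\beta)=0$ for $\beta\notin\rlQ^+$.

The algebra $R(\beta)$ is finite-dimensional. It is graded by $\deg e(\nu)=0$, $\deg x_r=2$ and
$\deg\psi_re(\nu)=-a_{\nu_r\nu_{r+1}}$, and it has an anti-involution fixing the generators.
The space $e(\nu')R(\beta)e(\nu)$ is spanned by the elements $\psi_wx_1^{m_1}\cdots x_n^{m_n}e(\nu)$ with
$w\nu=\nu'$, where $\psi_w$ is defined by any chosen reduced expression of $w$ \cite{KL,Ro}.

Appending the letter $i$ defines a non-unital homomorphism $R(\beta)\to R(\beta+\alpha_i)$, which sends $1$ to
$e(\beta,i)=\sum_{\nu\in I^\beta}e(\nu i)$. The restriction and induction functors are
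\[
E_iN=e(\beta,i)N,\qquad F_iM=R(\beta+\alpha_i)e(\beta,i)\otimes_{R(\beta)}M .
\]
We identify these functors and their composites with the bimodules that define them. We write $q$ also for the
shift of grading, and put $\{n\}=1+q^2+\dots+q^{2n-2}$ for $n\ge0$.

\begin{thm}[{\cite[Thms.~4.5, 5.1, 5.2, 6.2]{KK}}]\label{KK}
\leavevmode
\begin{enumerate}
\item The bimodules $E_i$ and $F_i$ are projective on each side.
\item If $i\ne j$, then $E_iF_j\simeq q^{-a_{ij}}F_jE_i$.
\item Let $n=n_i(\beta)$. As graded $R(\beta)$-bimodules,
\begin{align*}
E_iF_i&\simeq q^{-2}F_iE_i\oplus\{n\}\Id &&\text{if }n\ge0,\\
q^{-2}F_iE_i&\simeq E_iF_i\oplus q^{2n}\{-n\}\Id &&\text{if }n\le0.
\end{align*}
\item The number of irreducible $R(\beta)$-modules is $\dim V(\Lambda_0)_{\Lambda_0-\beta}$.
\end{enumerate}
\end{thm}

In particular, $R(\beta)=0$ if and only if $d(\beta)<0$.

\subsection{Reduction along root strings}

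\begin{prop}\label{string}
Let $n=n_i(\beta)$ and $0\le a\le|n|$. Then $R(\beta)$ separably divides $R(\beta+a\alpha_i)$ if $n\ge0$, and
$R(\beta-a\alpha_i)$ if $n\le0$.
\end{prop}
\begin{proof}
We forget the grading, write $E=E_i$ and $F=F_i$, and compute in split Grothendieck groups of
finite-dimensional bimodules. Theorem \ref{KK}(3) says that $[EF]-[FE]=(n-2s)[\Id]$ on
$R(\beta+s\alpha_i)$, for every $s\in\Z$. Suppose that $1\le a\le n$. Moving $E$ past one $F$ at a time gives, on $R(\beta)$,
\[
[EF^a]-[F^aE]=\sum_{s=0}^{a-1}(n-2s)[F^{a-1}]=a(n-a+1)[F^{a-1}].
\]
The coefficient is positive, so $F^{a-1}$ is a summand of $EF^a$ by the Krull--Schmidt theorem.
Hence $E^{a-1}F^{a-1}$ is a summand of $E^aF^a$, and by induction $\Id$ is a summand of $E^aF^a$.
The bimodules $E^a$ and $F^a$ are projective on each side by Theorem \ref{KK}(1).
For $n<0$, exchange $E$ with $F$ and $n$ with $-n$.
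\end{proof}

\begin{cor}\label{reduction}
For $d(\beta)\ge0$, the type of $R(\beta)$ depends only on $d(\beta)$ and is a weakly increasing function
of $d(\beta)$. If $d(\beta)=0$, then $R(\beta)$ is simple.
\end{cor}
\begin{proof}
Let $\Lambda_0-\beta'=r_i(\Lambda_0-\beta)$. By Proposition \ref{string} with $a=|n|$, each of $R(\beta)$ and
$R(\beta')$ separably divides the other, so they have the same type by (A5). The weights of a given defect
form one $\weyl$-orbit, and the first assertion follows.

The element $\beta=(k+1)\delta-\alpha_1$ has $d(\beta)=k$ and $n_1(\beta)=2$. Thus $R(\beta)$ separably
divides $R((k+1)\delta)$, which proves monotonicity.

If $d(\beta)=0$, then $R(\beta)$ is semisimple because $R(0)=\bR$ is. It has only one irreducible module by
Theorem \ref{KK}(4), since $\Lambda_0-\beta\in\weyl\Lambda_0$.
\end{proof}

\begin{Rmk}
Proposition \ref{string} uses only Theorem \ref{KK}(1) and (3). So it holds, and gives the Weyl group
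invariance of the type, for the cyclotomic quiver Hecke algebras of any symmetrizable Cartan datum and any
dominant weight.
\end{Rmk}

\subsection{Graded dimensions}
For $\nu,\nu'\in I^\beta$, put
\[
P(\nu)=R(\beta)e(\nu),\qquad D(\nu,\nu')=\dim_qe(\nu)P(\nu').
\]
Then $P(\nu i)=F_iP(\nu)$ and $e(\nu i)N=e(\nu)E_iN$. The anti-involution gives $D(\nu,\nu')=D(\nu',\nu)$.

\begin{lemma}\label{append}
Let $\nu,\nu'\in I^\beta$, and suppose that $n_i(\beta)\ge d(\beta)\ge0$.
\begin{enumerate}
\item $E_iF_i\simeq\{n_i(\beta)\}\Id$ on $R(\beta)$. Hence $D(\nu i,\nu'i)=\{n_i(\beta)\}D(\nu,\nu')$.
\item If also $n_j(\beta)\ge d(\beta)$ for some $j\ne i$, then
\[
D(\nu ij,\nu'ji)=q^{-a_{ij}}\{n_i(\beta)\}\{n_j(\beta)\}D(\nu,\nu').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{step} we have $d(\beta-\alpha_i)<0$. So $E_i$ vanishes on $R(\beta)$-modules, and (1) follows from
Theorem \ref{KK}(3). For (2), apply (1) to $E_iE_jF_iF_j\simeq q^{-a_{ij}}E_iF_iE_jF_j$.
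\end{proof}

For $1\le i\le\ell$, consider the word
\[
\sigma_i=(0,1,\dots,i-1,\;\ell,\ell-1,\dots,i)\in I^\delta,
\]
and let $\sigma_i^-$ be obtained from it by deleting the last letter $i$.

\begin{lemma}\label{words}
Let $m\in\{0,1\}$ and $\nu,\nu'\in I^{m\delta}$. Then
\[
D(\nu\sigma_i^-,\nu'\sigma_i^-)=D(\nu,\nu'),\qquad D(\nu\sigma_i,\nu'\sigma_i)=(1+q^2)D(\nu,\nu').
\]
If $\ell\ge2$, then also $D(\nu\sigma_\ell,\nu'\sigma_{\ell-1})=qD(\nu,\nu')$.
\end{lemma}
\begin{proof}
Append the letters of $\sigma_i$ one by one. Each nonempty proper initial segment of $\sigma_i$ is a connected subset
of the Dynkin diagram containing $0$. By \eqref{arcs}, the defect stays equal to $m$ until the last letter raises
it to $m+1$. By \eqref{step}, the successive values of $n_j$, for the letter $j$ being appended, are
$1,\dots,1,2$. They are all at least $m$, so Lemma \ref{append}(1) gives the first two formulas.
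The words $\sigma_\ell$ and $\sigma_{\ell-1}$ differ only in the order of their last two letters $\ell-1$ and $\ell$.
Just before these letters we have $n_{\ell-1}=n_\ell=1$, so Lemma \ref{append}(2) gives the third formula.
\end{proof}

\begin{lemma}\label{ell=1}
If $\ell=1$, then $D(0101,0101)=(1+q^2)^2$ and $D(010101,010101)=2(1+q^2)^3$.
\end{lemma}
\begin{proof}
The first formula is a case of Lemma \ref{words}. Lemma \ref{append}(1) gives
$E_1P(01)\simeq(1+q^2)P(0)$ and $E_0P(010)\simeq P(01)$. Since $n_1(\delta)=0$ and $n_0(2\delta)=1$,
Theorem \ref{KK}(2) and (3) then give
\begin{align*}
E_1P(011)&\simeq q^{-2}F_1E_1P(01)\simeq q^{-2}(1+q^2)P(01),\\
E_0P(0101)&\simeq q^2F_1E_0P(010)\simeq q^2P(011),\\
E_0P(01010)&\simeq P(0101)\oplus q^{-2}F_0E_0P(0101)\simeq P(0101)\oplus P(0110).
\end{align*}
The first two lines show that $D(0110,0101)=q^2D(011,011)=(1+q^2)^2$. The third then shows that
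$D(01010,01010)=2(1+q^2)^2$. Finally $n_1(2\delta+\alpha_0)=d(2\delta+\alpha_0)=2$, so appending the letter $1$
multiplies this by $1+q^2$.
\end{proof}

\section{Representation type}

\subsection{The algebra $\fqH(\delta)$}

\begin{prop}\label{finite}
The algebra $R(\delta)$ is of finite type and is not semisimple.
\end{prop}
\begin{proof}
Put $e_i=e(\sigma_i)$, $e=e_1+\dots+e_\ell$, $A=eR(\delta)e$ and $z=x_{\ell+1}$. By Lemma \ref{words},
$D(\sigma_i^-,\sigma_i^-)=1$ and $D(\sigma_i,\sigma_i)=1+q^2$. The first equality shows that
$e(\sigma_i^-)\ne0$ and that
\begin{equation}\label{dots}
x_re_i=0\qquad(1\le r\le\ell).
\end{equation}
By \eqref{arcs} and Corollary \ref{reduction}, $R(\delta-\alpha_0)=0$ and $R(\delta-\alpha_i)$ is simple for
$i\ne0$. So $e(\sigma_i^-)$ generates $R(\delta-\alpha_i)$ as an ideal, and every $e(\nu)$ lies in
$R(\delta)eR(\delta)$. Thus $A$ is Morita equivalent to $R(\delta)$.

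The letters of a word in $I^\delta$ are distinct. Hence $e_jAe_i$ is spanned by the elements $\psi_wz^me_i$,
for a single permutation $w$, and the $x_r$ pass through the $\psi_t$ with no correction terms.
In particular, $e_iAe_i$ has basis $e_i,ze_i$. If $|i-j|\ge2$, then $d(\delta-\alpha_i-\alpha_j)=-1$, so
\[
e_jAe_i\subseteq E_jF_iP(\sigma_i^-)\simeq F_iE_jP(\sigma_i^-)=0 .
\]
For $1\le i<\ell$, the word $\sigma_{i+1}$ is obtained from $\sigma_i$ by moving the letter $i$ to the left past
$i+1,\dots,\ell$. Put
\[
\xi_i=\psi_{i+1}\cdots\psi_\ell\,e_i,\qquad \eta_i=\psi_\ell\cdots\psi_{i+1}\,e_{i+1}.
\]
By \eqref{dots}, $\xi_iz=x_{i+1}\xi_i=0$ and $\eta_iz=x_\ell\eta_i=0$. So $\xi_i$ spans $e_{i+1}Ae_i$ and
$\eta_i$ spans $e_iAe_{i+1}$. Since $Q_{i,i+1}=u+v$ and $Q_{i,j}=1$ for $i+2\le j\le\ell$, we get
\[
\eta_i\xi_i=(x_\ell+z)e_i=ze_i,\qquad \xi_i\eta_i=(x_{i+1}+z)e_{i+1}=ze_{i+1}.
\]
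Therefore the $e_i$, $ze_i$, $\xi_i$, $\eta_i$ form a basis of $A$, with the multiplication table of the Brauer tree
algebra of a line with $\ell$ edges and no exceptional vertex. This algebra is not semisimple, and it is of
finite type by (A3).
\end{proof}

\subsection{The algebra $\fqH(2\delta)$ for $\ell=1$}

\begin{prop}\label{tame}
If $\ell=1$, then $R=R(2\delta)$ is tame.
\end{prop}
\begin{proof}
Put $e=e(0101)$ and $e'=e(0110)$. By Lemma \ref{ell=1}, $\dim_qeRe=1+2q^2+q^4$, so the quiver of $eRe$ has one
vertex and two loops. By (A1) and (A2), $R$ is of infinite type. It remains to show that $R$ is not wild.

Since $R(\alpha_1)=R(2\alpha_0)=0$, we have $e+e'=1$. It follows that $x_1=\psi_1=0$, $\psi_2e=0$ and
$x_2^2=\psi_1^2=0$. The two braid relations on $e$ become
\begin{equation}\label{braid}
x_3e=-\lambda x_2e,\qquad \psi_3\psi_2\psi_3e=(x_2+\lambda x_3+x_4)e .
\end{equation}
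The algebra $R(\alpha_0+2\alpha_1)$ has defect $0$, so it is simple. Its central element $x_1+x_2+x_3$ has positive
degree, and is therefore nilpotent and zero. Hence
\begin{equation}\label{sum}
(x_2+x_3)e'=0 .
\end{equation}
Put $X=x_2e'$ and $Y=-\psi_2e'$. Then $X^2=Y^2=0$, and the relation $(\psi_2x_2-x_3\psi_2)e'=-e'$ becomes
$XY+YX=e'$. So $f=XY$, $X$, $Y$, $YX$ multiply like the matrix units $E_{11}$, $E_{12}$, $E_{21}$, $E_{22}$,
and they commute with $x_4$. For the idempotent $\epsilon=e+f$ we have
\begin{equation}\label{unit}
1=\epsilon+YX,\qquad Y=Y\epsilon,\qquad X=\epsilon X .
\end{equation}
Thus $A=\epsilon R\epsilon$ is Morita equivalent to $R$.

The algebra $R$ is generated by $e$, $X$, $Y$, $x_2e$, $x_4e$, $x_4e'$, $\psi_3e$ and $e\psi_3$.
Insert \eqref{unit} between consecutive factors of a product of these generators. We see that $A$ is generated by
the elements $\epsilon g\epsilon$, $\epsilon gY$, $Xg\epsilon$, $XgY$, where $g$ runs over the generators.
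Apart from $0$, $e$ and $f$, these elements are
\[
x=x_2e,\qquad x_4e,\qquad z=x_4f,\qquad \xi=f\psi_3e,\qquad \eta=e\psi_3Y,
\]
together with $X\psi_3e=\xi x$ and $e\psi_3f=x\eta$. So $A$ is generated by $e$, $f$, $x$, $z$, $\xi$, $\eta$ and
$y=(x_2+x_4)e$.

As the last two letters of $0101$ and of $0110$ are distinct, we have $\psi_3x_3=x_4\psi_3$ and
$\psi_3x_4=x_3\psi_3$. Now \eqref{braid} and \eqref{sum} give
\begin{align*}
\xi y&=f(x_2+x_3)\psi_3e=0, & y\eta&=e\psi_3(x_2+x_3)Y=0,\\
z\xi&=f\psi_3x_3e=-\lambda\xi x, & \eta z&=x_3e\psi_3Y=-\lambda x\eta,\\
\xi\eta&=f(X^2-\lambda Xx_4+x_4^2)Y=-\lambda z, & \eta\xi&=-\psi_3\psi_2\psi_3e=\lambda^2x-y .
\end{align*}

View $e$ and $f$ as vertices, $\xi$ and $\eta$ as opposite arrows between them, $x$ and $y$ as loops at $e$, and
$z$ as a loop at $f$. All sufficiently long paths vanish in $A$, because $\eta$ has degree $0$ and the other
arrows have degree $2$. The last line of identities lets us discard some arrows:
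\begin{itemize}
\item if $\lambda\ne0$, the arrows $\xi,\eta,y$ suffice, and they satisfy $\xi y=y\eta=0$;
\item if $\lambda=0$, the arrows $\xi,\eta,x,z$ suffice, and they satisfy $x^2=\xi\eta=z\xi=\eta z=0$.
\end{itemize}
In each case the listed relations, together with all paths of some large length, define a string algebra that
maps onto $A$. By (A1) and (A4), $A$ is not wild.
\end{proof}

\subsection{The wild algebras}

\begin{prop}\label{wild}
The algebra $R(2\delta)$ is wild if $\ell\ge2$, and $R(3\delta)$ is wild if $\ell=1$.
\end{prop}
\begin{proof}
If $\ell\ge2$, take $e=e(\sigma_\ell\sigma_\ell)+e(\sigma_{\ell-1}\sigma_{\ell-1})$. By Lemma \ref{words},
\[
\dim_qeR(2\delta)e=2(1+q^2)^2+2q^2=2+6q^2+2q^4 .
\]
If $\ell=1$, take $e=e(010101)$. By Lemma \ref{ell=1},
\[
\dim_qeR(3\delta)e=2(1+q^2)^3=2+6q^2+6q^4+2q^6 .
\]
Now apply Lemma \ref{criterion} and (A1).
\end{proof}

\subsection{Representation type of $\fqH(\beta)$}

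\begin{thm}[Ariki--Iijima--Park]\label{main}
Let $\ell\ge1$, $\kappa\in\weyl\Lambda_0$ and $k\in\Z_{\ge0}$. For every value of the parameter $\lambda$, the algebra
$\fqH(\Lambda_0-\kappa+k\delta)$ of type $A^{(1)}_\ell$ is
\begin{enumerate}
\item simple when $k=0$;
\item of finite representation type, and not semisimple, when $k=1$;
\item tame when $k=2$ and $\ell=1$;
\item wild when $k\ge3$, and when $k=2$ and $\ell\ge2$.
\end{enumerate}
\end{thm}
\begin{proof}
The defect of $\Lambda_0-\kappa+k\delta$ is $k$. Corollary \ref{reduction} gives (1), and shows that the algebra has
the same type as $R(k\delta)$. Thus (2) is Proposition \ref{finite} and (3) is Proposition \ref{tame}.
Since the type increases weakly with $k$, (4) follows from Proposition \ref{wild}.
\end{proof}

\end{document}
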